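\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
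\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{Sharp rates and a quenched local limit theorem for sub-ballistic biased random walks in random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The biased random walk in i.i.d.\ positive conductances on $\Z^d$, $d\ge2$, with tail index in $(0,1)$, is known to converge to a Fractional Kinetics in almost every environment. We find the exact order of the fluctuations of its quenched law, and we prove a quenched local limit theorem in total variation. This identifies all the scales at which the quenched convergence survives. For example, the longitudinal coordinate obeys a quenched local limit theorem with the Mittag-Leffler profile if and only if $d\ge4$.
\end{abstract}

\section{Introduction}

A directionally transient random walk in random environment can have zero speed because it spends most of its time in a few traps; see \cite{BAF} for a survey. On $\Z^d$, one of the best understood examples is the biased walk in i.i.d.\ positive conductances. Fribergh \cite{Fri} showed that its speed vanishes exactly when the conductances have infinite mean. For regularly varying tails of index less than one, Fribergh and Kious \cite{FK} proved annealed convergence to a Fractional Kinetics.

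Fribergh, Lions and Scali \cite{FLS} obtained the quenched version of this theorem for $d\ge5$, and De Ambroggio and Scali \cite{DS} extended it to all $d\ge2$. Following \cite{BS,Mou}, both works show that the variances of quenched expectations are summable along geometric sequences of times. Two questions remain. How large is the influence of the environment on the quenched law? Down to which scale does this law resemble its limit?

For a class of ballistic walks in uniformly elliptic environments, the second question is answered by the local limit theorems of Berger, Cohen and Rosenthal \cite{BCR} for $d\ge4$ and of Peretz \cite{Per} for $d=2,3$. There, the quenched law is close to the annealed law multiplied by a stationary density. The answer must take another form in our setting, since at time $n$ the walk sits on a sparse set of traps which changes with $n$.

We answer both questions for every $d\ge2$, with no assumption on the conductances beyond that of \cite{FLS}.

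\subsection{Definition of the model and main results}

Let $d\ge2$ and $\ell\in\mathbb R^d\setminus\{0\}$. Under $\bP$, the environment $\omega=(c_*(b))_b$ is an i.i.d.\ family, indexed by the edges of $\Z^d$, whose marginal $\mu$ is a law on $(0,\infty)$ with
\[
\mu([u,\infty))=L(u)u^{-\gamma},\qquad \gamma\in(0,1),\quad L\text{ slowly varying}.
\]
Put $c([x,y])=c_*([x,y])e^{(x+y)\cdot\ell}$ and $\pi(x)=\sum_{y\sim x}c([x,y])$. Under the quenched law $P^\omega_x$, the walk $X$ starts at $x$ and jumps from $y$ to a neighbour $z$ with probability $c([y,z])/\pi(y)$. The annealed law is $\PP_x=\bE[P^\omega_x(\cdot)]$. Throughout,
\[
N=N_n=n^\gamma/L(n),\qquad m=d-1 .
\]
Let $v_0$ be the asymptotic direction of the walk. We label and orient the axes so that $v_0\cdot e_1>0$, and write $x_1=x\cdot e_1$ and $x^\perp=x-x_1v_0/(v_0\cdot e_1)\in\{0\}\times\mathbb R^m$. In these coordinates, the theorem of \cite{FLS,DS} says that, for almost every $\omega$, under $P^\omega_0$,
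\begin{equation}\label{eq:known}
\cX_n:=\Big(\frac{X_{\lfloor nt\rfloor}\cdot e_1}{N},\frac{X^\perp_{\lfloor nt\rfloor}}{\sqrt N}\Big)_{t\ge0}\ \xrightarrow{(\mathrm d)}\ \big(\cS^{-1}(t),B(\cS^{-1}(t))\big)_{t\ge0}.
\end{equation}
Here $\cS$ is a subordinator with $E[e^{-\theta\cS(v)}]=e^{-\kappa v\theta^\gamma}$ for some $\kappa>0$, and $B$ is an independent Brownian motion on $\mathbb R^m$ with non-degenerate covariance.

\subsubsection{The size of the quenched fluctuations}

Let $\mathcal L_T$ be the set of $[0,1]$-valued functions of a c\`adl\`ag path $\mathsf x\colon[0,\infty)\to\mathbb R^d$ that depend only on its restriction to $[0,T]$ and are $1$-Lipschitz for the Skorohod distance $\inf_\lambda\{\sup_t|\lambda(t)-t|+\sup_t|\mathsf x(t)-\mathsf y(\lambda(t))|\}$. The infimum is over the homeomorphisms of $[0,\infty)$. Write $\cR(A)$ for the effective resistance between a finite set $A$ and infinity in the network $c$. Let $\xi=(1+\cR(0))^{-1}$, and let $\bQ$ be the probability measure, equivalent to $\bP$, with density $\xi/\bE[\xi]$. Finally, put
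\[
I(N)=\sqrt N\ \text{ if }d=2,\qquad I(N)=\log N\ \text{ if }d=3,\qquad I(N)=1\ \text{ if }d\ge4 .
\]

\begin{theorem}\label{thm:rate}
Let $d\ge2$ and $T>0$. There are $c,C>0$ such that, for all large $n$,
\[
c\,\frac{I(N)}N\ \le\ \sup_{F\in\mathcal L_T}\Var_{\bQ}\big(E^\omega_0[F(\cX_n)]\big)\ \le\ C\,\frac{I(N)}N .
\]
\end{theorem}

If $\mu$ is supported away from $0$, then $\xi$ is bounded below and $\bQ$ can be replaced by $\bP$. In general a weight is needed. Indeed, if $\mu((0,t])=1/\log(1/t)$ for small $t$, then with probability at least $(\log n)^{-C}$ the edge $[0,e_1]$ is insulated by conductances smaller than $n^{-2}$, and the variance under $\bP$ is not polynomially small.

\subsubsection{The local limit theorem}

We write each edge as $b=[b_-,b_-+e_i]$ with $1\le i\le d$, and call $b_-\cdot e_1$ its \emph{level}. Let $T_b$ be the hitting time of its pair of endpoints, and let $H_k=\{x\in\Z^d:x_1=k\}$. To an edge $b=[x,y]$ of level $k$ we attach
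\begin{equation}\label{eq:rho}
\eta_b=2e^{(x+y)\cdot\ell}\,\cR(\{x,y\}),\qquad
\rho_b=\lim_{r\to\infty}\rho_b^{(r)},\quad\text{where}\quad\rho_b^{(r)}=\sum_{z\in H_{k-r}}P^\omega_z(T_b<\infty).
\end{equation}
These are stationary fields, and neither $\eta_b$ nor $\rho_b$ depends on $c_*(b)$. The variable $\rho_b$ measures how accessible $b$ is, while $c_*(b)\eta_b$ is the time for which $b$ typically holds the walk when $c_*(b)$ is large.

For $x_1\ge1$, let $\varphi(x)$ be the density of $B(x_1)$ at $x^\perp$. Let $\Psi(v,s)=E[e^{-(1-\cS(v))/s};\cS(v)\le1]$. We write $x\equiv n$ if the sum of the coordinates of $x$ has the parity of $n$. Set
\[
w_n(b)=\rho_b\,\varphi(b_-)\,\Psi\Big(\frac kN,\frac{c_*(b)\eta_b}{n}\Big),\qquad q_n(x)=\one_{\{x\equiv n\}}\sum_{b\ni x}w_n(b),
\]
where $k$ is the level of $b$, and $w_n(b)=0$ if $k\le0$.

\begin{theorem}\label{thm:llt}
Let $d\ge2$. The limit in \eqref{eq:rho} exists in $L^1(\bP)$ and, for $\bP$-almost every $\omega$,
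\[
\lim_{n\to\infty}\sum_{x\in\Z^d}\big|P^\omega_0(X_n=x)-q_n(x)\big|=0 .
\]
Moreover, $\kappa=\Gamma(1+\gamma)\Gamma(1-\gamma)\sum_{i=1}^d\bE\big[\rho_{[0,e_i]}\,\eta_{[0,e_i]}^\gamma\big]$.
\end{theorem}

Let $\mathfrak f$ be the (Mittag-Leffler) density of $\cS^{-1}(1)$. The lattice version of the limit in \eqref{eq:known} at time one is
\[
\bar q_n(x)=\tfrac2N\,\mathfrak f(x_1/N)\,\varphi(x)\,\one_{\{x\equiv n,\ x_1\ge1\}} .
\]
Our last theorem says exactly how finely the quenched law can be compared with it.

\begin{theorem}\label{thm:scale}
Let $d\ge2$. Then $\sum_x|\PP_0(X_n=x)-\bar q_n(x)|\to0$. If $\Pi_n$ are deterministic partitions of $\Z^d$, then
\begin{equation}\label{eq:part}
\sum_{A\in\Pi_n}\big|P^\omega_0(X_n\in A)-\bar q_n(A)\big|\longrightarrow0
\end{equation}
holds almost surely if
\begin{equation}\label{eq:crit}
\sum_{A\in\Pi_n}\bar q_n(A)\,\one\big\{\bar q_n(A)\le MN^{-(d-1)/2}\big\}\longrightarrow0\quad\text{for every }M,
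\end{equation}
and fails almost surely otherwise. In particular, \eqref{eq:part} holds for tilings by cubes of side $s_n$ if and only if $s_n^d/N\to\infty$, and it holds for the hyperplanes $H_k$ if and only if $d\ge4$.
\end{theorem}

Theorem~\ref{thm:rate} concerns the random part of the error in \eqref{eq:known}. We give no rate for the deterministic part, which depends on $L$. Theorem~\ref{thm:llt} is a statement in total variation, and we do not claim asymptotics at individual sites.

\subsubsection{Sketch of proof}

\noindent\textbf{Joint cut levels}: In Section~\ref{sec:cut} we build a regeneration structure for one or two walks in the lattice direction $e_1$. It is a variant of those in \cite{RS,FK,FLS}; in particular, the use of marked steps comes from \cite{FK}. Its spatial tails are uniform in the conductance of any one edge. This separates the duration of a block from its shape at the cost of a constant only.

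\smallskip\noindent\textbf{Fluctuations}: In Section~\ref{sec:fluct} we reveal the environment level by level and bound the variance through the encounters of two walks, as in \cite{BZ,RS,DS}. In \cite{DS} their mean number over $N$ levels is bounded by $N^{1/2+\eps}$. A subharmonic function gives the order $I(N)$, and each encounter costs $1/N$.

\smallskip\noindent\textbf{Hitting probabilities}: In Section~\ref{sec:hit} we show that the walk hits $b$ with probability about $\rho_b\varphi(b_-)$, at a time whose law is nearly stable. The variance bound gives this on boxes slightly smaller than $\sqrt N$. We pass from these boxes to single edges in one step, with an entropy inequality in the spirit of \cite{BDKY}. Section~\ref{sec:local} adds the exponential holding time in a deep edge, a mechanism identified in \cite{FK}, and concludes.

\section{Notations}\label{sec:not}

We write $|\cdot|$ for the supremum norm on $\mathbb R^d$, $\cB(x,u)$ for the corresponding balls in $\Z^d$, and $\|\cdot\|$ for the $\ell^1$ norm. The level of a site $x$ is $x_1$, and $T_k$ is the hitting time of $H_k$. An edge is identified with its pair of endpoints. Let $\cE_k$ be the set of edges of level $k$, let $\cN_k=\#\{b\in\cE_k:T_b<\infty\}$, and let $\cF_k$ be generated by the conductances of level less than $k$. We set $h_b(x)=P^\omega_x(T_b<\infty)$ and $\xi_k=\bE[\xi\mid\cF_k]$.

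The constants $c,C>0$ may change from line to line. They depend on the model and on the parameters fixed in the statement at hand, and $n$ is always large. A quantity is \emph{negligible} in $u$ if it is $O(u^{-M})$ for every $M$.

The Green function $g(x,y)=\pi(y)^{-1}\sum_tP_x^\omega(X_t=y)$ is symmetric and equals $P^\omega_x(X\text{ visits }y)\cR(y)$. We write $g_\Lambda$ and $\cR_\Lambda$ for the Green function and the resistance when the complement of $\Lambda$ is grounded. For $z\in b$, let $\mathbf n_z$ be $\pi(z)$ times the law of the walk from $z$ stopped at its first return to $b$, restricted to paths whose first step is not along $b$. This measure does not depend on $c_*(b)$, and
\begin{equation}\label{eq:exc}
\cR(b)^{-1}=\sum_{z\in b}\mathbf n_z(\text{no return}),\qquad \cR_\Lambda(b)^{-1}=\sum_{z\in b}\mathbf n_z(\text{leave }\Lambda).
\end{equation}

\paragraph{Probability measures.} Let $t_0$ be a median of $\mu$. For $t\ge t_0$, let $\bP^{b,t}$ be the law of the environment with $c_*(b)$ set to $t$. The symbol $\bP'$ stands for $\bP$ or any of the $\bP^{b,t}$, and $\PP'$ for the associated annealed law. Two walks, independent given the environment and started from $\mathbf x=(x^1,x^2)$, have annealed law $\PP_{\mathbf x}$. We also allow $\mathbf x$ to be a single point.

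\paragraph{Results that we use.} We take three facts about the model from \cite{Fri,FK}.
\begin{itemize}
\item[(A)] \cite[Theorems 5.1 and 5.4, Lemma 6.1]{FK}. For each $p$ there are random times $0=\tau_0<\tau_1<\cdots$ with the following properties under $\PP_0$. The pieces of path between consecutive times visit disjoint sets, apart from their endpoints. Once recentred they are independent, identically distributed except for the first, and their radii are in $L^p$. The vector $\EE_0[X_{\tau_2}-X_{\tau_1}]$ is a positive multiple of $v_0$.
\item[(B)] For each $a>0$ there is $C_a$ such that the diameter $W_x$ of the connected component of $x$ in $\{z:\cR(z)>C_ae^{-2z\cdot\ell}\}$ satisfies $\bE[e^{aW_x}]<\infty$ (with $W_x=0$ if $x$ is not in this set). This follows from \cite[Lemma 5.1]{Fri}, restated as \cite[Lemma 4.1]{FK}, by which the widths of the clusters of $K$-bad sites have exponential tails with a rate tending to infinity with $K$. Indeed, a $K$-good site $z$ starts an infinite path $(z_j)$ with $c_*\ge1/K$ and $(z_j-z)\cdot\ell\ge cj$, so that $\cR(z)\le C(K)e^{-2z\cdot\ell}$.
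\item[(C)] \cite[Theorem 1.1, Lemma 11.2]{FK}. The convergence \eqref{eq:known} holds under $\PP_0$. Consequently, if $j/N\to v>0$, then $(X^\perp_{T_j}/\sqrt N,T_j/n)$ converges in law to $(B(v),\cS(v))$.
\end{itemize}

\section{Joint cut levels}\label{sec:cut}

\subsection{Range and backtracking}

\begin{lemma}\label{lem:range}
There is $C_0$ such that the following events have negligible $\PP'_0$-probability in $u$, uniformly in $\bP'$:
\begin{itemize}
\item[(i)] the walk visits more than $C_0u$ sites up to time $T_u$;
\item[(ii)] $T_{-u}<\infty$;
\item[(iii)] the walk leaves $\cB(0,u)$ and, then or later, visits a level at most $1$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on (iii) follows from the other two. With $k=\lfloor u/C_0\rfloor$, the walk reaches $H_k$ inside $\cB(0,u)$ by (i), and we apply (ii) from each site of $H_k\cap\cB(0,u)$.

Consider first $\bP$. In (A), let $a>0$ be the mean level gained by a piece and $a'$ its mean number of new sites. The ratio $a'/a$ is the almost sure limit of the number of visited sites per level, so it does not depend on $p$. By Rosenthal's inequality, the first $\lceil 2u/a\rceil$ pieces reach level $u$ and contain at most $3ua'/a$ sites, outside an event of probability $O(u^{-M})$, where $M\to\infty$ with $p$. Likewise, the $k$-th piece reaches level $-u$ with probability $O((u+k)^{-p/2})$. This proves (i) and (ii).

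Now fix $b$ and $\Lambda=\cB(b_-,u^{1/(2d)})$. Let $\mathfrak e$ be the first excursion from $b$ that leaves $\Lambda$. For $z\in b$ and a set $A$ of such excursions,
\begin{equation}\label{eq:last}
P^\omega_z(\mathfrak e\in A)=\sum_{z'\in b}g_\Lambda(z,z')\,\mathbf n_{z'}(A).
\end{equation}
We have $g_\Lambda(z,z')\le g_\Lambda(z',z')$, and the latter decreases when $c_*(b)$ increases. Hence, if $\omega'$ is obtained from $\omega$ by increasing $c_*(b)$, then $P_z^{\omega'}(\mathfrak e\in A)\le\sum_{z'\in b}P^\omega_{z'}(\mathfrak e\in A)$. Since $\bP(c_*(b)\le t_0)\ge1/2$,
\[
\bE^{b,t}\Big[\max_{z\in b}P_z^\omega(\mathfrak e\in A)\Big]\le2\sum_{z\in b}\PP_z(\mathfrak e\in A).
\]
So under $\PP_0^{b,t}$, up to a negligible probability, the following holds. The path up to $T_b$, whose law is the same as under $\PP_0$, stays above level $-u/3$ and visits at most $C_0u$ sites up to $T_u\wedge T_b$. If $T_b<\infty$, the walk then stays in $\Lambda$ until $\mathfrak e$ begins. This excursion is infinite, descends by less than $u/3$, and visits at most $2C_0u$ sites before it is $2u$ levels above $b_-$. We obtain (ii), and (i) with $4C_0$ in place of $C_0$.
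\end{proof}

\subsection{Construction and Markov property}

Fix $K$ large enough for Lemma~\ref{lem:markov}, Proposition~\ref{prop:tail} and Lemma~\ref{lem:nice}. An edge is \emph{normal} if $c_*\in[1/K,K]$, and a site is \emph{open} if all its edges are normal. Choose $\kappa_0>0$ such that the step $e_1$ has probability at least $2\kappa_0$ from every open site. At open sites, we split this step into a \emph{marked} step, of probability $\kappa_0$, and an unmarked one.

\begin{definition}
Consider one or two walks started in $H_0$. A level $k\ge0$ is a \emph{cut} if each of the walks visits $H_k$ exactly once and leaves it by a marked step. A level $k\ge1$ is \emph{ready} if each of the walks first enters $H_k$ through a normal edge.
\end{definition}

Let $\cC$ be the event that the starting level is a cut, and let $\bar\PP_{\mathbf x}=\PP_{\mathbf x}(\cdot\mid\cC)$. Let $\sigma_1<\sigma_2<\cdots$ be the positive cuts, $\sigma_0=0$, and let $\sigma(k)$ be the first cut larger than $k$. The $j$-th \emph{block} consists of the paths between $T_{\sigma_j}$ and $T_{\sigma_{j+1}}$, and we say that it contains the levels in $[\sigma_j,\sigma_{j+1})$. Its \emph{radius} is the largest distance between a walk and its position at the start of the block. Let $\cG_k$ be generated by $\cF_k$ and the marked paths up to $T_k$. Finally, let $\beta(x)$ be the quenched probability that the walk from $x$ never goes below level $x_1$.

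\begin{lemma}\label{lem:markov}
Almost surely $\beta>0$ everywhere, and $\inf_{\mathbf x}\PP_{\mathbf x}(\cC)>0$. Given $\cG_k$ and the event that $k\ge1$ is a cut, the paths after $T_k$ and the conductances of level at least $k$ are distributed as under $\bar\PP_{\mathbf x}$, where $\mathbf x$ lists the entrance points in $H_k$.
\end{lemma}

\begin{proof}
The walk has a lowest level, so $\bP(\beta(0)>0)>0$. All conductances being positive, this event is invariant under the shift by $e_2$, and so has probability one. Take $\delta>0$ with $\bP(\beta(0)<\delta)\le1/8$, and $K$ such that a site is open with probability at least $7/8$. Then $\PP_{\mathbf x}(\cC)\ge(\kappa_0\delta)^2/2$.

A positive cut is ready. If $k$ is ready and a walk enters $H_k$ at $x$, the quenched law of its continuation, restricted to a marked step and no return to $H_k$, is
\[
\kappa_0\,\one\{\text{the edges of level $k$ at $x$ are normal}\}\,P^\omega_{x+e_1}(\,\cdot\,;T_k=\infty).
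\]
This involves only conductances of level at least $k$, which are independent of $\cG_k$. For a walk started at $x$, the same expression appears, multiplied by the independent indicator that $[x-e_1,x]$ is normal. Take the product over the walks and normalise.
\end{proof}

When $k$ is a cut, the set of lower cuts is determined by $\cG_k$. The lemma therefore applies at $\sigma_j$, $j\ge1$, and at $\sigma(k)$, which are finite by the next result.

\begin{proposition}\label{prop:tail}
The radius $R$ of the first block has a negligible tail under $\PP'_{\mathbf x}$, uniformly in $\mathbf x$ and $\bP'$. The same holds for two walks in independent environments.
\end{proposition}

\begin{proof}
Let $D=\lfloor\sqrt u\rfloor$. By Lemma~\ref{lem:range} and a union bound over the entrance points, the following holds for each walk outside an event of negligible probability. The walk visits at most $C_0u$ sites up to $T_u$. For each $k\le u$, it visits at most $C_0D$ sites between $T_k$ and $T_{k+D}$, and it does not visit $H_k$ after $T_{k+D}$.

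There are at most $e^{CD}$ connected sets of at most $C_0D$ sites containing a given site. Each of them spans $D/2$ or more abnormal edges with probability at most $2^{dC_0D}\mu([1/K,K]^c)^{D/2-1}$. Since $C_0$ does not depend on $K$, for large $K$ we may also assume that no such set within distance $C_0u$ of the starting points spans that many. Then each window $(k,k+D]$ with $k\le u$ contains a ready level.

In each window $(2jD,(2j+1)D]$ with $(2j+2)D\le u$, consider the first ready level $k$, if there is one. Call it a success if each walk makes a marked step at time $T_k$ and reaches $H_{k+D}$ before returning to $H_k$. This event belongs to $\cG_{k+D}$. By the proof of Lemma~\ref{lem:markov}, its probability given $\cG_k$ is at least $c$, except for at most one window affected by the frozen edge of $\bP'$. So, up to a negligible probability, there is a success. On the events above a success is a cut, and then $R\le C_0u$. The same argument applies to independent environments.
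\end{proof}

For a single walk, the recentred blocks after the first are thus i.i.d., and $X^*=(X_{T_{\sigma_1}+t}-X_{T_{\sigma_1}})_{t\ge0}$ has law $\bar\PP_0$. In particular, (C) also holds under $\bar\PP_0$. By the law of large numbers, the increment of $X^\perp$ over such a block is centred.

\subsection{Duration of the blocks}

Fix $\gamma'\in(\gamma,1)$ and put $\chi_n(t)=(1\wedge t/n)^{\gamma'}$. Karamata's theorem gives, for $\eps\le1$,
\begin{equation}\label{eq:kar}
\bE[\chi_n(c_*)]\le C/N,\qquad\limsup_{n}N\,\bE[\chi_n(c_*);c_*\le\eps n]\le C\eps^{\gamma'-\gamma}.
\end{equation}

\begin{lemma}\label{lem:time}
Let $X$ start at $0$, possibly in the presence of a second walk. Let $Y\ge0$, $S$ and $R\ge1$ be random variables with $\max_{t\le S}|X_t|\le R$ on $\{Y>0\}$. Suppose that $YR^{d+1}$ has norm at most $y$ in $L^{1/(1-\gamma')}(\PP')$ for every $\bP'$. Let $S_a$ count the steps before time $S$ along edges with $c_*\le a$. Then
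\[
\EE\big[\xi Y(1\wedge S/n)\big]\le Cy/N,\qquad\limsup_nN\,\EE\big[\xi Y(1\wedge S_{\eps n}/n)\big]\le Cy\,\eps^{\gamma'-\gamma}.
\]
The factor $\xi$ can be dropped if, on $\{Y>0\}$, the origin is open and $X$ does not return to it before time $S$.
\end{lemma}

\begin{proof}
The total number $J_b$ of crossings of $b$ has quenched mean $c(b)\sum_{x\in b}g(0,x)$. The function $g(0,\cdot)$ is harmonic off $0$ and is at most $\cR(\cdot)$. Apply the maximum principle on the component of $x$ in (B), with $0$ removed. With $a=2\|\ell\|$, it gives
\[
\xi E_0^\omega[J_b]\le Cc_*(b)\sum_{x\in b}e^{aW_x}.
\]
As $W_x$ is non-increasing in $c_*(b)$, we get $\EE^{b,t}[\xi J_b]\le Ct$ for $t\ge t_0$, and also $\EE[\xi J_b;c_*(b)<t_0]\le C$. Put $Y_b=Y\one\{R\ge|b_-|\}$. By H\"older's inequality,
\[
\EE^{b,t}\big[Y_b(1\wedge\xi J_b/n)\big]\le Cy(1+|b_-|)^{-d-1}\chi_n(t),
\]
and the event $\{c_*(b)<t_0\}$ contributes at most the same bound with $n^{-\gamma'}=o(1/N)$ in place of $\chi_n(t)$. Since $\xi Y(1\wedge S/n)\le\sum_bY_b(1\wedge\xi J_b/n)$, both claims follow by integrating over $t$ with \eqref{eq:kar}.

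For the last assertion, use instead of $\xi J_b$ the number of crossings before the first return to $0$, on the event that $0$ is open. Its quenched mean is $E^\omega_0[J_b]$ times the escape probability $(\pi(0)\cR(0))^{-1}\le 1$, and this probability is at most $C\xi$ when $0$ is open.
\end{proof}

\begin{lemma}\label{lem:renewal}
For a single walk, under $\PP_0$ or $\bar\PP_0$, and uniformly in $0\le j<k$:
\begin{itemize}
\item[(a)] $k$ is a cut with probability at least $c$;
\item[(b)] the radius of the block containing $k$, and hence $\cN_k$, is bounded in every $L^p$;
\item[(c)] the mean of $|X^\perp_{T_k}-X^\perp_{T_j}|^2$ is at most $C(k-j)$;
\item[(d)] the mean of $1\wedge(T_{\sigma(k)}-T_j)/n$ is at most $C(k-j)/N$ plus a term negligible in $j$.
\end{itemize}
\end{lemma}

\begin{proof}
A block has height one with positive probability, so (a) follows from the renewal theorem. Let $Y\ge0$ be a function of a block. Decomposing according to starting levels, the sum of $Y$ over the blocks, other than the first, that contain a level in $[j,k]$ has mean at most $\bar\EE_0[(k-j+R)Y]$, also when $j=k$. With Proposition~\ref{prop:tail} this gives (b), and with Lemma~\ref{lem:time} it gives (d). Up to the blocks containing $j$ and $k$, the increment in (c) is a partial sum of at most $k-j$ centred i.i.d.\ vectors. Doob's inequality and (b) give (c).
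\end{proof}

\section{Fluctuations of the quenched law}\label{sec:fluct}

\subsection{Encounters of two walks}

For two walks, let $Z_j=X^2_{T_{\sigma_j}}-X^1_{T_{\sigma_j}}\in\Z^m$. By Lemma~\ref{lem:markov}, this is a Markov chain under $\bar\PP_{0,z}$, and we call its kernel $\mathsf P$. The comparison of such a chain with a symmetric random walk goes back to \cite{RS}.

\begin{proposition}\label{prop:enc}
For $u\ge2$ we have $\sup_z\bar\EE_{0,z}\big[\sum_{j\le u}(1+|Z_j|)^{-5/2}\big]\le CI(u)$.
\end{proposition}

\begin{proof}
Let $Q$ be the law of $Z_1-Z_0$ for two independent walks of law $\bar\PP$. It is symmetric. Both $Q$ and $\mathsf P(z,z+\cdot)$ have moments of all orders, uniformly in $z$. Both have full support, since a walk may make a marked step, move anywhere inside $H_1$, and reach a cut at level $2$ by an unmarked step.

Until they leave the balls of radius $|z|/3$ around their starting points, two walks from $0$ and $z$ have the same joint law in one environment as in two independent ones. Up to a probability negligible in $|z|$, they reach level $2k$ inside these balls, where $k=\lfloor|z|/(8C_0)\rfloor$, they do not visit $H_k$ afterwards, and $\sigma_1\le k$. In that case the stopped paths determine $\one_{\cC}$ and the first block. Hence $\|\mathsf P(z,z+\cdot)-Q\|$ is negligible in $|z|$, and so are the differences between the first two moments of these laws.

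Let $|\cdot|_Q$ be the Euclidean norm in which $Q$ has identity covariance, and $s=|z|_Q\vee1$. Define
\[
f_0(z)=s+s^{-1/2}\ \ (m=1),\qquad f_0(z)=\log s+s^{-1/2}\ \ (m=2),\qquad f_0(z)=-s^{-1/2}\ \ (m\ge3).
\]
For $s>1$, the Laplacian of $f_0$ is a positive multiple of $s^{-5/2}$ and its third derivatives are $O(s^{-3})$. By Taylor's formula, $\mathsf Pf_0-f_0\ge cs^{-5/2}$ outside a finite set. Choose a number $a$ larger than the values of $f_0$ on this set and smaller than its limit at infinity, and let $f=f_0\vee a$. Where $f>a$ we have $\mathsf Pf-f\ge\mathsf Pf_0-f_0$. On the finite set where $f=a$, full support gives $\mathsf Pf>f$. Thus $\mathsf Pf-f\ge c(1+|z|)^{-5/2}$ everywhere, and the expectation to be bounded is at most $C(\bar\EE_{0,z}[f(Z_{\lfloor u\rfloor+1})]-f(z))$.

The drift of the chain is negligible in $|z|$, so $\bar\EE_{0,z}|Z_j|_Q^2\le|z|_Q^2+Cj$. Jensen's inequality completes the proof in each of the three cases.
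\end{proof}

\subsection{The upper bound}

We consider nearest neighbour paths from $0$ whose level tends to infinity. To \emph{erase} a segment of such a path is to delete the corresponding steps from its sequence of steps. Fix $A\ge1$. A functional $F$ of the path, with values in $[0,1]$, is \emph{regular} if it is determined by the path up to time $An\vee T_{\lceil AN\rceil}$, and if erasing a segment of duration $S$ and diameter $R$ changes it by at most $S/n+R/\sqrt N$. We write $\bar F=\bar\EE_0[F]$.

\begin{proposition}\label{prop:var}
For every regular $F$, we have $\bE\big[\xi\,(E^\omega_0[F]-\bar F)^2\big]\le CI(N)/N$. If $F$ satisfies the definition without the term $S/n$, then $\xi$ can be dropped.
\end{proposition}

\begin{proof}
We first bound the second moment of $f=E^\omega_0[(F-\bar F)\one_{\cC}]$.

\smallskip\noindent\textit{Step 1: martingale decomposition.} Let $M_j=\bE[f\mid\cF_j]$. By Lemma~\ref{lem:markov}, $M_1=\EE_0[(F(X)-F(X^*))\one_\cC\mid\cF_1]$. Regularity and Lemma~\ref{lem:time}, applied to the first block, give $\bE[M_1^2]\le C/N$.

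Let $b\in\cE_j$ with $j\ge1$. Let $\cC_b$ be the event that the first step is marked and that the walk hits $b$ before returning to $H_0$. On $\{T_b<\infty\}$ we have $T_b\le T_{\sigma(j)}$, and we let $X^b$ be the path with $[T_b,T_{\sigma(j)}]$ erased. Let $\Phi_b$ be the mean of $F$ when the path up to $T_b$ is continued by an independent path of law $\bar\PP_0$. The variable
\[
M^b=\EE_0\big[(F-\bar F)\one_{\cC\cap\{T_b=\infty\}}+(\Phi_b-\bar F)\one_{\cC_b}\ \big|\ \cF_{j+1}\big]
\]
does not depend on $c_*(b)$. Lemma~\ref{lem:markov} at $\sigma(j)$ shows that
\[
M_{j+1}-M^b=\EE_0\big[(F(X)-F(X^b))\one_{\cC\cap\cC_b}-(\Phi_b-\bar F)\one_{\cC_b\setminus\cC}\ \big|\ \cF_{j+1}\big].
\]
The Efron--Stein inequality gives $\bE[(M_{j+1}-M_j)^2]\le\sum_{b\in\cE_j}\bE[(M_{j+1}-M^b)^2]$. Put $\delta_b=|F(X)-F(X^b)|\one_{\{T_b<\infty\}}$, and let $\delta_b^1,\delta_b^2$ be its values for two walks. By Jensen's inequality,
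\begin{equation}\label{eq:ES}
\bE[f^2]\le\frac CN+2\sum_b\EE_0\big[(\Phi_b-\bar F)^2;\cC_b\setminus\cC\big]+2\sum_b\bar\EE_{0,0}[\delta_b^1\delta_b^2],
\end{equation}
where the sums are over the edges of positive level.

\smallskip\noindent\textit{Step 2: the two sums.} Let $S$ be the time of the first return to $H_0$, and $R=\max_{t\le S}|X_t|$. On $\cC_b\setminus\cC$ we have $T_b<S<\infty$. Erasing $[0,T_b]$, we bound the first sum by
\[
C\,\EE_0\big[R^d\big(1\wedge S/n+R^2/N\big);\ 0\text{ open},\ S<\infty\big].
\]
This is at most $C/N$ by Lemmas~\ref{lem:range}(iii) and \ref{lem:time}.

For the second sum, suppose that the level of $b$ is in the $j$-th joint block, which has radius $R_j$ and durations $S^1_j,S_j^2$. Both erased segments lie in this block, and both walks can hit $b$ only if $|Z_j|\le2R_j+1$. These edges therefore contribute at most
\[
CR_j^d\,\one\{2R_j+1\ge|Z_j|\}\big(R_j^2/N+1\wedge S^1_j/n+1\wedge S_j^2/n\big).
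\]
By Proposition~\ref{prop:tail} and Lemma~\ref{lem:time}, the mean of this quantity given the earlier blocks is at most $CN^{-1}(1+|Z_j|)^{-5/2}$. There is no contribution if $j\ge AN$ and the first walk reaches $\sigma_j$ after time $An$. A joint cut is a cut for the first walk, so by (C), for $i\ge0$,
\[
\bar\PP_{0,0}\big(X^1\text{ reaches }\sigma_{i\lceil N\rceil}\text{ by time }An\big)\le C\,\bar\PP_0(T_{\lceil N\rceil}\le An)^i\le C(1-c)^i .
\]
Group the blocks in batches of $\lceil N\rceil$, and apply Proposition~\ref{prop:enc} at the start of each batch. This bounds the second sum in \eqref{eq:ES}, and hence $\bE[f^2]$, by $CI(N)/N$.

\smallskip\noindent\textit{Step 3: the first block.} Let $x\in H_k$ with $k\ge1$. The quenched Markov property gives
\[
f_x:=E_0^\omega[F(X^*)-\bar F;X_{T_{\sigma_1}}=x]=a(x)\,f(\omega\text{ shifted by }x),
\]
where $a(x)\in[0,1]$ is $\cF_k$-measurable. Likewise $P_0^\omega(X_{T_{\sigma_1}}=x)=a(x)P^\omega_x(\cC)$. In both products, the second factor is the indicator that $[x-e_1,x]$ is normal, times a variable independent of $\cF_k$. Hence $\bE[f_x^2]\le\PP_0(X_{T_{\sigma_1}}=x)\,\bE[f^2]/\PP_0(\cC)$. The square roots of these probabilities are summable, so
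\[
\bE\big[(E^\omega_0[F(X^*)]-\bar F)^2\big]\le CI(N)/N .
\]
Finally, $\EE_0[\xi(F(X)-F(X^*))^2]\le C/N$ by Lemma~\ref{lem:time}. The weight $\xi$ is used only here, and only for the term $S/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}

Erasing a segment of duration $S$ and diameter $R$ moves $\cX_n$ by at most $S/n+CR/\sqrt N$ in the Skorohod distance. So $cF(\cX_n)$ is regular for every $F\in\mathcal L_T$, and the upper bound follows from Proposition~\ref{prop:var}.

For the lower bound, let $\phi$ be $1$ on $(-\infty,\eps]$, $0$ on $[2\eps,\infty)$ and affine in between. A positive multiple of $F(\mathsf x)=\frac2T\int_{T/2}^T\phi(\sup_{s\le t}\mathsf x_1(s))\,dt$ is in $\mathcal L_T$. Let $G=E_0^\omega[F(\cX_n)]$. By (C), $\limsup_n\bE[G]\to0$ as $\eps\to0$. If $c_*(b)\ge n$ and the edges adjacent to $b$ are normal, a walk on $b$ stays there for $\lceil Tn\rceil$ steps with probability at least $c_1>0$, where $c_1$ does not depend on $\eps$.

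\smallskip\noindent\textit{The case $d\ge4$.} As $\xi$ increases with $c_*([0,e_1])$, the edge $[0,e_1]$ is of the kind just described with $\bQ$-probability at least $c/N$, and then $G\ge c_1$. For small $\eps$ we have $\bQ(G\le c_1/2)\ge1/2$. Hence $\Var_\bQ(G)\ge c/N$.

\smallskip\noindent\textit{The case $d\le3$.} Let $k_0=\lceil\sqrt N\rceil$ and $\Lambda=\cB(0,k_0-1)$. The variable $(1+\cR_\Lambda(0))^{-1}$ is $\cF_{k_0}$-measurable. It differs from $\xi$ by at most $1-\cR_\Lambda(0)/\cR(0)$, which is the probability of visiting $0$ after leaving $\Lambda$. So $\bE|\xi-\xi_{k_0}|$ is negligible, and we may replace $\bQ$ by the measure $\bQ'$ with density $\xi_{k_0}/\bE[\xi]$. Under $\bQ'$ the conductances of level at least $k_0$ are still i.i.d.\ with law $\mu$. By Bessel's inequality, summing over these edges,
\[
\Var_{\bQ'}(G)\ge\frac1N\sum_b a_b^2,\qquad a_b=\bE_{\bQ'}[G\mid c_*(b)\ge n]-\bE_{\bQ'}[G].
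\]
Paths that avoid $b$ do not contribute to $a_b$. Let $k_0\le k\le\eps N-1$. By Lemma~\ref{lem:renewal}, for a suitable $C_1$, the event that $k$ is ready and $|X_{T_k}^\perp|\le C_1\sqrt k$ has $\PP_0$-probability at least $c$. Since $\xi>0$, this remains true, with another $c$, when the environment has law $\bQ$ or $\bQ'$. On this event, the edges adjacent to $[X_{T_k},X_{T_k}+e_1]$ are all normal with conditional probability at least $c$. Summing over $b=[x,x+e_1]$ with $x\in H_k$ and $|x^\perp|\le C_1\sqrt k$, we get
\[
\sum_ba_b\ge c-C\,\EE_0[F(\cX_n)\cN_k]\ge c-C\,\bE[G]^{1/2},
\]
with constants independent of $\eps$. Fix $\eps$ so that this is at least $c/2$. By the Cauchy--Schwarz inequality, $\sum_{b\in\cE_k}a_b^2\ge ck^{-m/2}$. The sum over $k$ is at least $cI(N)$. \qed

\section{Hitting probabilities}\label{sec:hit}

The goal of this section is the following estimate, which we prove in Section~\ref{sec:hitproof}.

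\begin{proposition}\label{prop:hit}
The limit $\rho_b$ exists in $L^1$, with $\bE|\rho_b-\rho_b^{(r)}|\le Cr^{-c}$ and $\bE[\rho_b]\ge1$. Fix $\eps>0$ and a Lipschitz function $\psi\colon[0,\infty)\to[0,1]$. There are deterministic numbers $0\le\alpha_n(b)\le CN^{-1/2}$ such that, uniformly in $k\in[\eps N,N/\eps]$,
\begin{gather}
\bE\Big[\xi_k\sum_{b\in\cE_k}\big|E^\omega_0[\psi(T_b/n);T_b<\infty]-\alpha_n(b)\rho_b\big|\Big]\le CN^{-c},\label{eq:hit1}\\
\sum_{b\in\cE_k}\big|\alpha_n(b)-\varphi(b_-)E[\psi(\cS(k/N))]\big|\longrightarrow0.\label{eq:hit2}
\end{gather}
\end{proposition}

\subsection{Loss of memory of the starting point}

\begin{proposition}\label{prop:grad}
Fix $\theta\in(0,1/2)$. For $2\le i\le d$ and large $r$,
\[
\sum_{b\in\cE_r}|h_b(0)-h_b(e_i)|\le\Theta+\Theta',
\]
where $\Theta\ge0$ is independent of $\cF_0$, $\bE[\Theta]\le Cr^{-1/2+\theta}$, and $\bE[\Theta'^2]$ is negligible in $r$.
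\end{proposition}

Let $u_0\ge10$ be the integer given by Lemma~\ref{lem:nice}. A site $x$ is \emph{nice} if all edges in $\cB(x,2u_0)$ are normal and the walk from $x+u_0e_1$ avoids level $x_1+3$ with quenched probability at least $1/2$. At a nice site, $\beta(x)$ and $\beta(x+4e_1)$ are at least $c$.

For $x_1\le s$, let $U_s(x)$ be the law of $X_{T_s}$ under $P^\omega_x$. Let $V_s(x)$ be the same law for the walk conditioned never to go below level $x_1$. Put
\[
\nabla_s(x)=\one\{x\text{ is nice}\}\max_{x'\sim x}\|V_s(x)-V_s(x')\| .
\]

\begin{lemma}\label{lem:entropy}
For $r\ge10$ we have $\sum_{s=10}^r\bE[\nabla_s(0)^2]\le C\log r$.
\end{lemma}

\begin{proof}
Let $\mathcal M_j$ be the conditional law of $X_{T_{2r}}$ given $\omega$ and the marked path up to $T_{\sigma_j}$. On $\{\sigma_j<2r\}$, it equals $V_{2r}(X_{T_{\sigma_j}}+e_1)$. By the chain rule, the expected relative entropies of $\mathcal M_{j+1}$ with respect to $\mathcal M_j$ add up to at most the entropy of $X_{T_{2r}}$ under $\PP_0$. This entropy is at most $C\log r$, because $\EE_0|X_{T_{2r}}|\le Cr$. Pinsker's inequality gives $\sum_{j\ge1}\EE_0\|\mathcal M_{j+1}-\mathcal M_j\|^2\le C\log r$. We decompose according to the value $2r-s$ of $\sigma_j$, and use Lemmas~\ref{lem:markov} and \ref{lem:renewal}(a), to find
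\begin{equation}\label{eq:ent}
\sum_{s=2}^{2r-1}\bar\EE_0\big[\|V_s(e_1)-V_s(X_{T_{\sigma_1}}+e_1)\|^2;\sigma_1<s\big]\le C\log r .
\end{equation}
Let $x'$ be $0$ or one of its neighbours, and suppose that $0$ is nice. With quenched probability at least $c$, the walk from $x'-e_1$ does the following. It makes a marked step to $x'$. It goes to $2e_1$ and then to $3e_1$ by unmarked steps, without decreasing its level. It makes a marked step and never returns to level $3$. Its starting level is then a cut, and the next cut is at $3e_1$. The translate of \eqref{eq:ent} to $x'-e_1$ therefore gives
\[
\sum_{s=10}^r\bE\big[\|V_s(x')-V_s(4e_1)\|^2;\ 0\text{ is nice}\big]\le C\log r .
\]
We conclude by the triangle inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Let $D=\lceil r^{\theta/(4d)}\rceil$ and $\Lambda=\{x:D^2\le x_1\le7D^2,\ |x|\le(4C_0+7)D^2\}$, and let $\Lambda'$ be the $D$-neighbourhood of $\Lambda$. By Lemma~\ref{lem:nice}, up to a negligible probability, some connected set $\cK\subset\Lambda'$ of nice sites meets every path in $\Lambda$ of diameter at least $D$.

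Start the walk at $0$ or $e_i$ and run it to level $4D^2$. At its next visit to $\cK$, say at $x$, begin a \emph{trial}, which succeeds if the walk never goes below level $x_1$ afterwards. If it does go below, begin a new trial at the next visit to $\cK$, and so on. Let $\Theta''$ be the sum, over the two starting points, of the quenched probability that no trial begun before level $r/2$ is reached succeeds. Set $\Theta''=1$ if $\cK$ does not exist.

We claim that $\bE[\Theta'']$ is negligible. By Lemma~\ref{lem:range} and a union bound over $\Lambda'$, we may assume that level $4D^2$ is reached within distance $4C_0D^2$, and that each failure among the first $D$ trials occurs before the walk has moved by more than $D$. Inside $\Lambda$, each search for $\cK$ also moves the walk by at most $D$. So the first $D$ trials, if needed, all begin before the walk leaves $\Lambda$. Each succeeds with conditional probability at least $c$, which proves the claim.

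Let $r/2\le s\le r$. Given that a trial begins at $x$ before $T_s$ and succeeds, $X_{T_s}$ has law $V_s(x)$. Thus $U_s(0)$ and $U_s(e_i)$ are mixtures of the laws $V_s(x)$, $x\in\cK$, up to a mass $\Theta''$. Since $\cK$ is connected, and since Markov kernels contract $\|\cdot\|$,
\[
\|U_r(0)-U_r(e_i)\|\le\|U_s(0)-U_s(e_i)\|\le\sum_{x\in\Lambda'}\nabla_s(x)+4\Theta''.
\]
Let $\Theta$ be $D$ times the average over $s\in[r/2,r]$ of the last sum. It depends only on conductances of positive level. By Lemma~\ref{lem:entropy}, $\bE[\Theta]\le CD^{2d+1}\sqrt{\log r/r}\le Cr^{-1/2+\theta}$.

Finally, couple the two walks so that they agree from their entrance in $H_r$ on, except with probability $\frac12\|U_r(0)-U_r(e_i)\|$. This gives
\[
\sum_{b\in\cE_r}|h_b(0)-h_b(e_i)|\le D\|U_r(0)-U_r(e_i)\|+\sum_{z\in\{0,e_i\}}E_z^\omega[\cN_r;\cN_r>D].
\]
The last sum is negligible in $L^2$ by Lemma~\ref{lem:renewal}(b).
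\end{proof}

\subsection{Proof of Proposition~\ref{prop:hit}}\label{sec:hitproof}

Set $\delta=1/(8d)$ and $D=\lfloor N^{1/2-\delta}\rfloor$. Let $r$ be any integer in $[N^{1-\delta}/2,2N^{1-\delta}]$, and let $j=k-r$. For $x\in H_j$, put
\[
\nu(x)=E_0^\omega[\psi(T_j/n);X_{T_j}=x],\qquad\bar\nu(x)=\bar\EE_0[\psi(T_j/n);X_{T_j}=x],\qquad h(x)=(h_b(x))_{b\in\cE_k}.
\]
We write $\nu h=\sum_x\nu(x)h(x)$. Let $a_r\in H_r$ satisfy $|a_r^\perp|\le1$, and define $\alpha_n(b)=\bar\nu(b_--a_r)$.

\smallskip\noindent\textit{Step 1: the annealed measure.} For $2\le i\le d$ we claim that
\begin{equation}\label{eq:smooth}
\|\bar\nu(\cdot+e_i)-\bar\nu\|\le CN^{-1/2}.
\end{equation}
Consider the blocks with steps $(e_1,e_1)$ and $(e_1,e_i,e_1)$, of which only the first is marked. Both have height two and positive probability. Let $J$ be the number of blocks of these two types completed by level $j$. Chebyshev's inequality gives $J\ge cj$ outside an event of probability $C/j$. Condition on the sequence of blocks, except for the types of these $J$ blocks. Then $(X_{T_j},T_j)$ is a fixed vector plus a binomial multiple of $(e_i,1)$. This binomial law is within $C(1+J)^{-1/2}$ of its unit shift, and $\psi(T_j/n)$ changes by at most $C/n$ under the shift. This proves \eqref{eq:smooth}, and also $\max\bar\nu\le CN^{-1/2}$.

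View $N^{m/2}\bar\nu(x)$ as a step function of $x^\perp/\sqrt N$. By \eqref{eq:smooth}, Lemma~\ref{lem:renewal}(c) and the Kolmogorov--Riesz theorem, these functions form a precompact family in $L^1(\mathbb R^m)$. If $k/N\to v$, then (C) identifies the limit as $E[\psi(\cS(v))]$ times the density of $B(v)$. This proves \eqref{eq:hit2}.

\smallskip\noindent\textit{Step 2: stopping the clock.} We have $(\nu h)_b=E^\omega_0[\psi(T_j/n);T_b<\infty]$. By Lemma~\ref{lem:renewal}(b),(d) and the Cauchy--Schwarz inequality,
\[
\bE\sum_{b\in\cE_k}\big|E^\omega_0[\psi(T_b/n);T_b<\infty]-(\nu h)_b\big|\le C\,\EE_0\Big[\cN_k\Big(1\wedge\frac{T_{\sigma(k)}-T_j}n\Big)\Big]\le CN^{-\delta/2}.
\]

\noindent\textit{Step 3: smoothing.} Let $\phi(z)=\prod_{i=2}^d(1-|z_i|/D)_+$, so that $D^{-m}\phi$ is a probability on $H_0$. Let $\nu^\phi$ and $\bar\nu^\phi$ be the convolutions of $\nu$ and $\bar\nu$ with it. Lemma~\ref{lem:range}(i) gives
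\begin{equation}\label{eq:crude}
\sum_x\bE[\nu(x)^2]^{1/2}\le\sum_x\PP_0(X_{T_j}=x)^{1/2}\le CN^d .
\end{equation}
For $|z|\le D$, the norm $\|h(x)-h(x+z)\|$ is at most a sum of $mD$ translates of $\Theta+\Theta'$. The translates of $\Theta$ are independent of $\nu$, which is $\cF_j$-measurable. Those of $\Theta'$ make a negligible contribution, by \eqref{eq:crude}. Taking $\theta=\delta/6$, we get
\[
\bE\|\nu h-\nu^\phi h\|+\bE\|\bar\nu h-\bar\nu^\phi h\|\le CDr^{-1/2+\theta}\le CN^{-\delta/3}.
\]

\noindent\textit{Step 4: comparing the smoothed measures.} For $y\in H_j$, the number $D^m\nu^\phi(y)$ is the quenched mean of the term $l=j$ in
\[
F_y=\frac1D\sum_{l=j}^{j+D-1}\phi(X^\perp_{T_l}-y^\perp)\,\psi(T_l/n).
\]
By Lemma~\ref{lem:renewal}(c),(d), this term is within $C(D^{-1/2}+D/N)\le CN^{\delta-1/4}$ of $F_y$, in $L^1(\PP_0)$ and in $L^1(\bar\PP_0)$.

Erase a segment of duration $S$, diameter $R$ and level increment $l'$, and let $l_0$ be the highest level reached before it. The terms with $l\le l_0$ do not change. For $l>l_0+2R$, the first visit of the new path to $H_l$ corresponds to the first visit of the old path to $H_{l+l'}$, and the two terms differ by at most $C(R/D+S/n)$. At most $CR$ terms remain unmatched. Hence $cN^{-\delta}F_y$ is regular, and Proposition~\ref{prop:var}, with $I(N)\le\sqrt N$, yields
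\[
\bE\big[\xi\,|\nu^\phi(y)-\bar\nu^\phi(y)|\big]\le CD^{-m}N^{\delta-1/4}.
\]
We sum this over $|y^\perp|\le N^{1/2+\delta}$. The other sites carry a mean mass at most $CN^{-2\delta}$, by Lemma~\ref{lem:renewal}(c). As $\nu$ is $\cF_k$-measurable, we may replace $\xi$ by $\xi_k$, and so
\[
\bE\big[\xi_k\|\nu^\phi-\bar\nu^\phi\|\big]\le CN^{(2m+1)\delta-1/4}+CN^{-2\delta}\le CN^{-\delta}.
\]
The variables $\|h(x)\|=E^\omega_x[\cN_k]$ are bounded in every $L^p$. By \eqref{eq:crude}, the sites where they exceed $N^{\delta/2}$ make a negligible contribution. Therefore $\bE[\xi_k\|\nu^\phi h-\bar\nu^\phi h\|]\le CN^{-\delta/2}$.

\smallskip\noindent\textit{Step 5: factorisation.} By translation invariance, \eqref{eq:smooth} and Lemma~\ref{lem:renewal}(b),(c),
\begin{align*}
\bE\sum_{b\in\cE_k}\big|(\bar\nu h)_b-\alpha_n(b)\rho^{(r)}_b\big|&\le\sum_{b\in\cE_r}\PP_0(T_b<\infty)\,\|\bar\nu-\bar\nu(\cdot+b_--a_r)\|\\
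&\le CN^{-1/2}\,\EE_0\Big[\sum_{b\in\cE_r}\one_{\{T_b<\infty\}}|b_--a_r|\Big]\le C\sqrt{r/N}.
\end{align*}
Steps 2 to 5 prove \eqref{eq:hit1} with $\rho_b^{(r)}$ in place of $\rho_b$. When $\psi\equiv1$ they prove it without $\xi_k$, by the last sentence of Proposition~\ref{prop:var}.

\smallskip\noindent\textit{Step 6: the limit.} Given large integers $r\le r'\le2r$, choose $n$ with $N^{1-\delta}\in[r,2r]$, and take $k=\lfloor N\rfloor$ and $\psi\equiv1$. If $\alpha$ and $\alpha'$ are the weights obtained from $r$ and $r'$, then
\[
\sum_{b\in\cE_k}\bE\big|\alpha(b)\rho_b^{(r)}-\alpha'(b)\rho_b^{(r')}\big|\le Cr^{-c}.
\]
Over the edges of $\cE_k$ in a given direction, $\alpha$ and $\alpha'$ both sum to one, and the law of $(\rho_b^{(r)},\rho_b^{(r')})$ is constant. The triangle inequality gives $\bE|\rho_b^{(r)}-\rho_b^{(r')}|\le Cr^{-c}$. Summing over dyadic scales, we obtain $\rho_b$ with the stated rate, and then \eqref{eq:hit1}. Finally, $\bE[\rho^{(r)}_b]$ is the mean number of edges of $\cE_r$ parallel to $b$ that the walk from $0$ hits, and this is at least one. \qed

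\section{Quenched local convergence}\label{sec:local}

In this section, $k$ always denotes the level of the edge $b$. The set of \emph{deep} edges is
\[
\cD_{n,\eps}=\{b:\ c_*(b)\ge\eps n,\ \eps N\le k\le N/\eps\}.
\]

\subsection{Properties of the weights}

\begin{lemma}\label{lem:local}
We have $\rho_b\in L^{1+c}$ and $\bE[\rho_b\eta_b]<\infty$. For $u\ge2$ there are stationary fields $0\le\rho_b^{[u]}\le Cu^d$ and $0<\eta_b^{[u]}\le\eta_b$, depending only on the edges other than $b$ that touch $\cB(b_-,u)$, such that
\[
\Xi_b^{[u]}=\rho_b(1+\eta_b)^{\gamma'}\big(1-\eta_b^{[u]}/\eta_b\big)+(1+\eta_b^{[u]})\,|\rho_b-\rho_b^{[u]}|
\]
has mean at most $Cu^{-c}$.
\end{lemma}

\begin{proof}
Let $\Lambda=\cB(b_-,u)$ and $r=\lceil\sqrt u\rceil$. Define $\rho_b^{[u]}$ like $\rho_b^{(r)}$, keeping only the paths that stay in $\Lambda$ until $T_b$. By translation invariance, $\bE[\rho_b^{(r)}-\rho_b^{[u]}]$ is at most the mean of $\cN_r$ on the event that the path up to $T_{\sigma(r)}$ has diameter at least $u-1$. This is negligible. So $\bE|\rho_b-\rho_b^{[u]}|\le Cu^{-2c_2}$ for some $c_2>0$. In particular $\bE(\rho_b-Cu^d)_+\le Cu^{-2c_2}$, whence $\rho_b\in L^{1+c}$.

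Decomposing at the last visit to $b$ and using \eqref{eq:exc}, we get $h_b(z)\cR(b)\le\max_{x\in b}g(z,x)$. Let $W=\max_{x\in b}W_x$. For $z$ far from $b$, the maximum principle bounds the right side by $g(z,y)\le Ce^{-2y\cdot\ell}h_{[y,y+e_1]}(z)$ for some $y\in\cB(b_-,W+2)$. Sum over $z\in H_{k-r'}$ and let $r'\to\infty$:
\[
\rho_b\eta_b\le Ce^{2\|\ell\|W}\sum_{y\in\cB(b_-,W+2)}\rho_{[y,y+e_1]} .
\]
This is integrable by H\"older's inequality, if $a$ is chosen large enough in (B).

Set $\eta_b^{[u]}=u^{c_2}\wedge(\eta_b\cR_\Lambda(b)/\cR(b))$. By \eqref{eq:exc}, \eqref{eq:last} and $\cR_\Lambda(b)\le g_\Lambda(z,z)$ for $z\in b$,
\[
1-\frac{\cR_\Lambda(b)}{\cR(b)}=\cR_\Lambda(b)\sum_{z\in b}\mathbf n_z(\text{leave $\Lambda$ and return})\le\sum_{z\in b}P^\omega_z(\text{visit $b$ after leaving }\Lambda),
\]
which has negligible mean. By H\"older's inequality, the first term of $\Xi_b^{[u]}$ has negligible mean on $\{\eta_b\le u^{c_2}\}$. On the complement its mean is at most $Cu^{-c_2(1-\gamma')}\bE[\rho_b\eta_b]$. The second term has mean at most $Cu^{-c_2}$.
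\end{proof}

By scaling and the usual bounds on the stable density, both $P(\cS(v)\le1)$ and the density of $\cS(v)$ on $[1/2,1]$ are at most $C(1+v)^{-2}$. Hence $\Psi(v,s)\le C(1+v)^{-2}(1\wedge s)$. For $s'\le s$ and $y\ge0$ we have $0\le e^{-y/s}-e^{-y/s'}\le C(1-s'/s)e^{-y/(2s)}$, and so $0\le\Psi(v,s)-\Psi(v,s')\le C(1-s'/s)\Psi(v,2s)$. Define $w_n^{[u]}$ like $w_n$, using $\rho^{[u]}$ and $\eta^{[u]}$, and put $\varphi_n(b)=\varphi(b_-)(1+k/N)^{-2}$. Then
\begin{equation}\label{eq:dom}
w_n(b)\le C\varphi_n(b)\chi_n(c_*(b))\,\rho_b(1+\eta_b)^{\gamma'},\qquad
|w_n(b)-w^{[u]}_n(b)|\le C\varphi_n(b)\chi_n(c_*(b))\,\Xi_b^{[u]}.
\end{equation}
In both bounds, $c_*(b)$ is independent of the remaining random factors. Also, $\sum_{b\in\cE_k}\varphi(b_-)\le C$ and $\varphi(b_-)\le Ck^{-m/2}$ for $k\ge1$. With \eqref{eq:kar}, this gives
\begin{equation}\label{eq:trunc}
\bE\|w_n\|\le C,\qquad\bE\|w_n-w_n^{[u]}\|\le Cu^{-c},\qquad\lim_{\eps\to0}\limsup_n\bE\sum_{b\notin\cD_{n,\eps}}w_n(b)=0 .
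\end{equation}

\begin{lemma}\label{lem:avg}
Let $\mathfrak m=\kappa^{-1}\Gamma(1+\gamma)\Gamma(1-\gamma)\sum_i\bE[\rho_{[0,e_i]}\eta^\gamma_{[0,e_i]}]$. Then $\|\bE[q_n]-\mathfrak m\bar q_n\|\to0$. If $\cH_n$ are deterministic $1$-Lipschitz functions on $\ell^1$ of the set of edges, then $\cH_n(w_n)-\bE[\cH_n(w_n)]\to0$ almost surely.
\end{lemma}

\begin{proof}
By regular variation and the domination \eqref{eq:dom}, locally uniformly in $v>0$,
\[
N\,\bE\big[\rho_b\Psi(v,c_*(b)\eta_b/n)\big]\longrightarrow\bE[\rho_b\eta_b^\gamma]\int_0^\infty\Psi(v,s)\gamma s^{-\gamma-1}ds .
\]
The integral equals $\Gamma(1+\gamma)E[(1-\cS(v))^{-\gamma};\cS(v)<1]$. The L\'evy measure of $\cS$ has tail $\kappa y^{-\gamma}/\Gamma(1-\gamma)$, so by the compensation formula the last expectation is $\kappa^{-1}\Gamma(1-\gamma)\mathfrak f(v)$. Each site belongs to two edges in each direction, and $\varphi$ varies slowly on the region $\eps N\le x_1\le N/\eps$, $|x^\perp|\le\sqrt N/\eps$. The mean mass outside this region is small by \eqref{eq:dom}. This proves the first claim.

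For $2^i\le n<2^{i+1}$, let $u=N_{2^i}^{1/(20d)}$ and $Y_n(b)=w_n^{[u]}(b)\one\{k\ge N_{2^i}^{1/2}\}$. In this range $\varphi_n\chi_n\le C\varphi_{2^i}\chi_{2^i}$, so \eqref{eq:dom} gives $\bE[\max_n\|w_n-Y_n\|]\le C2^{-ci}$. Hence $\|w_n-Y_n\|\to0$ almost surely and in mean. Since $Y_n\le Cu^dN^{-1/4}$, Lemma~\ref{lem:conc} shows that $\cH_n(Y_n)-\bE[\cH_n(Y_n)]$ is $O(N^{-1/20})$ in every $L^p$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Deep edges}

Define
\[
\Delta_b=\max_{z\in b}\ \sup_{s\ge0}\big|P^\omega_z(X_s\in b)-e^{-s/(c_*(b)\eta_b)}\big|\le1 .
\]

\begin{lemma}\label{lem:trap}
The mean $\bE^{b,t}[\Delta_b]$ is negligible in $\log t$.
\end{lemma}

\begin{proof}
Let $\Lambda=\cB(b_-,\sqrt{\log t})$. Let $\delta$ be the sum of $c(b')/c(b)$ over the edges $b'\ne b$ touching $\Lambda$. Let $\delta'$ be the largest quenched probability, from an endpoint of $b$, of visiting $b$ after leaving $\Lambda$. We have $\bE^{b,t}[\delta^{\gamma/2}]\le e^{C\sqrt{\log t}}t^{-\gamma/2}$, and $\bE^{b,t}[\delta']$ is negligible in $\log t$ by Lemma~\ref{lem:range}(iii). It thus suffices to prove $\Delta_b\le C(\delta+\delta')$ when $\delta<1/2$.

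Start at $z\in b$, and let $a(s)$ be the probability of visiting $b$ at some time at least $s$. Reversibility gives $P_z^\omega(X_s=y)\le\pi(y)/\pi(z)$, so
\[
0\le a(s)-P_z^\omega(X_s\in b)\le P_z^\omega(X_s\in\Lambda\setminus b)+\delta'\le2\delta+\delta' .
\]
For $x\in b$, let $p_x$ be the probability that the walk from $x$ never visits $b$ again, and let $p=\sum_{x\in b}p_x\le\delta$. By \eqref{eq:exc}, $p=2(1+O(\delta))/(c_*(b)\eta_b)$. Now $a(s)-a(s+1)=p_xP^\omega_z(X_s\in b)$, where $x$ is the endpoint allowed by parity at time $s$. These endpoints alternate, so
\[
a(s+2)=(1-p)a(s)+O(p(\delta+\delta')),\qquad a(s+1)=a(s)+O(\delta).
\]
Hence $a(s)=(1-p)^{s/2}+O(\delta+\delta')=e^{-s/(c_*(b)\eta_b)}+O(\delta+\delta')$, uniformly in $s$.
\end{proof}

\begin{proposition}\label{prop:deep}
Fix $\eps>0$, and let $\cD'_{n,\eps}$ be the set of deep edges adjacent to another deep edge. Almost surely,
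\[
\sum_{b\in\cD_{n,\eps}}|P^\omega_0(X_n\in b)-w_n(b)|\to0\qquad\text{and}\qquad\sum_{b\in\cD'_{n,\eps}}w_n(b)\to0 .
\]
\end{proposition}

\begin{proof}
Write $p_b=\rho_b\varphi(b_-)\ge w_n(b)$. We first let $n$ run through the powers of two.

The event $\{b\in\cD_{n,\eps}\}$ has probability at most $C/N$. It is independent of $\rho_b$, $\xi_k$ and the quenched law of $T_b$, taken together. Moreover $\inf_k\xi_k>0$ almost surely, because $\xi_k\to\xi>0$. So \eqref{eq:hit1} and the Borel--Cantelli lemma give, almost surely,
\begin{equation}\label{eq:as1}
\sum_{b\in\cD_{n,\eps}}\big|E^\omega_0[\psi(T_b/n);T_b<\infty]-\alpha_n(b)\rho_b\big|\to0 .
\end{equation}
Let $0\le a_n(b)\le CN^{-1/2}$ be deterministic numbers, defined for $\eps N\le k\le N/\eps$, with sum at most $CN$. Then $\sum_{b\in\cD_{n,\eps}}a_n(b)\rho_b$ differs from its mean by $o(1)$ almost surely. To see this, replace $\rho_b$ by $\rho_b^{[u]}$ with $u=N^{1/(20d)}$, at a mean cost $CN^{-c}$, and use Lemma~\ref{lem:conc}. Taking $a_n(b)=\varphi(b_-)$ shows that $\sum_{b\in\cD_{n,\eps}}p_b$ stays bounded. Taking for $a_n(b)$ the summand in \eqref{eq:hit2} shows that $\alpha_n(b)\rho_b$ can be replaced by $p_bE[\psi(\cS(k/N))]$ in \eqref{eq:as1}.

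The laws of $\cS(v)$, $\eps\le v\le1/\eps$, are tight and their distribution functions are equicontinuous. To any given accuracy, the indicators of all intervals $[0,t]$ can thus be bracketed by finitely many Lipschitz functions $\psi$. We deduce that, almost surely,
\begin{equation}\label{eq:as2}
\sum_{b\in\cD_{n,\eps}}\ \sup_{t\ge0}\big|P^\omega_0(T_b\le t)-p_bP(n\cS(k/N)\le t)\big|\to0 .
\end{equation}
By Lemma~\ref{lem:trap}, H\"older's inequality and $\rho_b\in L^{1+c}$, the means of
\begin{equation}\label{eq:as3}
\sum_{b\in\cD_{n,\eps}}p_b\Delta_b\qquad\text{and}\qquad\sum_{b\in\cD'_{n,\eps}}p_b
\end{equation}
are $O((\log n)^{-2})$. Both sums therefore tend to zero almost surely.

Now let $2^i\le n<2^{i+1}$. For large $i$ we have $\cD_{n,\eps}\subset\cD_{2^i,\eps/2}$. Also, $n\cS(k/N)$ has the law of $(kL(n))^{1/\gamma}\cS(1)$, and $L(n)/L(2^i)\to1$ uniformly. So \eqref{eq:as2} and the convergence of \eqref{eq:as3} hold along all integers.

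By the strong Markov property, $P^\omega_0(X_n\in b)$ is within $h_b(0)\Delta_b$ of $E^\omega_0[e^{-(n-T_b)/(c_*(b)\eta_b)};T_b\le n]$. The function of $T_b$ integrated here has total variation at most two. Its integral against $p_b$ times the law of $n\cS(k/N)$ is $w_n(b)$. Since \eqref{eq:as2} also controls $|h_b(0)-p_b|$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:llt}}

Let $\mathcal V_{n,\eps}$ be the set of endpoints of deep edges. By Lemma~\ref{lem:avg}, $\|q_n\|\to\mathfrak m$ almost surely. The same lemma, with \eqref{eq:trunc}, controls the total weight of the edges that are not deep. Proposition~\ref{prop:deep} then gives, almost surely,
\begin{equation}\label{eq:almost}
\limsup_n\sum_x\big|P^\omega_0(X_n=x)\one_{\{x\in\mathcal V_{n,\eps}\}}-q_n(x)\big|\le\vartheta(\eps),
\end{equation}
where $\vartheta(\eps)$ is deterministic and tends to $0$ with $\eps$. By Fatou's lemma, $\limsup_n|\PP_0(X_n\in\mathcal V_{n,\eps})-\mathfrak m|\le\vartheta(\eps)$.

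We now show that $\mathfrak m=1$, by averaging over time. Let $n\le t<2n$. If $X_t\notin\mathcal V_{t,\eps}$, then the edge $[X_t,X_{t+1}]$ has level outside $[\eps N_t,N_t/\eps]$, or has $c_*\le2\eps n$. By (C), the probability of the first event vanishes as $n\to\infty$ and then $\eps\to0$. Apply Lemma~\ref{lem:time} to each of the $\lceil AN\rceil$ blocks that follow the first. The mean fraction of times $t\in[n,2n)$ at which the second event occurs is then at most
\[
\PP_0(T_{\lceil AN\rceil}\le2n)+\EE_0[1\wedge T_{\sigma_1}/n]+CA\eps^{\gamma'-\gamma}+o(1).
\]
This vanishes as $n\to\infty$, $\eps\to0$ and $A\to\infty$, in that order. Hence $\mathfrak m=1$, which is the formula for $\kappa$. Now \eqref{eq:almost} implies $\limsup_nP^\omega_0(X_n\notin\mathcal V_{n,\eps})\le\vartheta(\eps)$. So the indicator in \eqref{eq:almost} can be removed at this cost, and we let $\eps\to0$. \qed

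\subsection{Proof of Theorem~\ref{thm:scale}}

Since $\|q_n\|\to1$ almost surely and $\bE\|q_n\|\to1$, the convergence in Theorem~\ref{thm:llt} also holds in $L^1(\bP)$. The annealed statement follows from Lemma~\ref{lem:avg}. By the same lemma, the sum in \eqref{eq:part} is almost surely $z_n+o(1)$, where
\[
z_n=\bE\sum_{A\in\Pi_n}|q_n(A)-\bar q_n(A)|.
\]
We have to show that $z_n\to0$ if and only if \eqref{eq:crit} holds.

Given $\theta>0$, use \eqref{eq:trunc} to fix $u$ and $\eps$ such that $\hat w_n(b)=w_n^{[u]}(b)\one\{k\ge\eps N\}$ satisfies $\bE\|w_n-\hat w_n\|\le\theta$ for large $n$. Build $\hat q_n$ from $\hat w_n$ as $q_n$ is built from $w_n$. Then
\[
\hat z_n=\sum_{A\in\Pi_n}\bE\big|\hat q_n(A)-\bE[\hat q_n(A)]\big|
\]
is within $2\theta+o(1)$ of $z_n$. Given $M$, call a cell $A$ \emph{small} if $\bar q_n(A)\le MN^{-m/2}$.

\smallskip\noindent\textit{Sufficiency.} The variables $\hat w_n(b)$ have a fixed range of dependence and are at most $CN^{-m/2}$, where $C$ depends on $\theta$. So $\Var(\hat q_n(A))\le CN^{-m/2}\bE[\hat q_n(A)]$. By the Cauchy--Schwarz inequality, the cells that are not small contribute at most $CM^{-1/2}$ to $\hat z_n$. Under \eqref{eq:crit}, the small cells contribute at most $2\theta+o(1)$. Let $M\to\infty$ and then $\theta\to0$.

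\smallskip\noindent\textit{Necessity.} Suppose that, for some $M$ and along a subsequence, the small cells have total $\bar q_n$-mass at least $2a>0$. Choose $M'$ so that the region $\mathcal O=\{x\equiv n:N/M'\le x_1\le M'N,\ |x^\perp|\le M'\sqrt N\}$ has $\bar q_n$-mass at least $\|\bar q_n\|-a$. On $\mathcal O$, the profile $\bar q_n$ is of order $N^{-1-m/2}$, so a small cell $A$ contains at most $CN$ sites of $\mathcal O$. Let $G_A$ be the event that no edge touching $A\cap\mathcal O$ has $c_*\ge n$. Then $\bP(G_A)\ge(1-1/N)^{CN}\ge p$, for some $p>0$ independent of $\theta$.

Let $q'_n(A)$ and $\hat q_n'(A)$ be the parts of $q_n(A)$ and $\hat q_n(A)$ that come from edges touching $A\cap\mathcal O$ with $c_*\ge n$. They vanish on $G_A$. Conditioning on $G_A$ multiplies the law of a bounded number of conductances by a density at most $1+o(1)$. Therefore $\bE[\hat q_n(A)\mid G_A]\le(1+o(1))\bE[\hat q_n(A)-\hat q_n'(A)]$, uniformly in $A$, and
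\[
\hat z_n\ge p\sum_{A\text{ small}}\bE[\hat q'_n(A)]-o(1)\ge p\sum_{A\text{ small}}\bE[q'_n(A)]-\theta-o(1).
\]
Since $\Psi$ increases in its second argument, $\bE[w_n(b);c_*(b)\ge n]\ge N^{-1}\varphi(b_-)\bE[\rho_b\Psi(k/N,\eta_b)]$. Thus $\bE[q_n'(A)]\ge c\,\bar q_n(A\cap\mathcal O)$, with $c$ independent of $\theta$. Along the subsequence, $z_n\ge pca-3\theta-o(1)$, which is bounded away from zero for small $\theta$.

\smallskip\noindent\textit{The two examples.} For fixed $M'$, a hyperplane $H_k$ that meets $\mathcal O$ has mass of order $1/N$. So \eqref{eq:crit} holds for hyperplanes exactly when $m>2$. The region $\mathcal O$ meets at most $C(1+N/s_n)(1+\sqrt N/s_n)^m$ cubes of side $s_n$. If $s_n^d/N\to\infty$, this is $o(N^{m/2})$, and \eqref{eq:crit} follows. If $s_n^d\le CN$ along a subsequence, every cube meeting $\mathcal O$ has mass at most $CN^{-m/2}$, and \eqref{eq:crit} fails. \qed

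\appendix

\section{Percolation of nice sites}

Two sites are $*$-adjacent if they are at distance one for $|\cdot|$. The recursion in the next proof is modelled on \cite{Gou}.

\begin{lemma}\label{lem:nice}
There is $u_0\ge10$ such that the following holds for all large $K$. Let $\Lambda$ be a rectangular box of diameter between $D$ and $CD^2$. Outside an event of probability negligible in $D$, there is a connected set of nice sites, within distance $D$ of $\Lambda$, that meets every nearest neighbour path in $\Lambda$ of diameter at least $D$.
\end{lemma}

\begin{proof}
Put $u_j=10^ju_0$. Let $a_j(x)$ be the quenched probability that the walk from $x+u_0e_1$ reaches level $x_1+3$ before leaving $\cB(x+u_0e_1,u_j)$. Say that $x$ has a \emph{defect of order $0$} if $a_0(x)>1/4$ or $\cB(x,2u_0)$ contains an abnormal edge. Say that it has a \emph{defect of order $j\ge1$} if $a_j(x)-a_{j-1}(x)>2^{-j-2}$. A site with no defect is nice, and a defect of order $j$ depends only on the edges in $\cB(x,3u_j)$. By Lemma~\ref{lem:range} and Markov's inequality, its probability is negligible in $u_j$, uniformly in $u_0$, apart from an additional term $Cu_0^d\mu([1/K,K]^c)$ when $j=0$.

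Let $p_j$ be the probability that a $*$-path of sites with defects of order at most $j$ joins $\cB(0,10u_j)$ to the complement of $\cB(0,20u_j)$. Such a path at scale $j+1$ meets the spheres of radii $100u_j$ and $200u_j$. If it uses no defect of order $j+1$, it contains a crossing at scale $j$ near each sphere, and these crossings depend on disjoint sets of edges. Covering the spheres by a bounded number of balls of radius $10u_j$, we get
\[
p_{j+1}\le C_1p_j^2+\eps_{j+1},
\]
where $C_1$ depends only on $d$, and $\eps_j$ is negligible in $u_j$. Choose $u_0$, and then $K$, so that $p_0$ and all the $\eps_j$ are at most $1/(4C_1)$. By induction $p_j\le1/(2C_1)$, and so $p_j\to0$. Inserting this in the recursion shows that $p_j$ is negligible in $u_j$. A union bound over the defects of higher order then shows that the diameter of a $*$-cluster of non-nice sites has a negligible tail.

We may thus assume that all such clusters meeting $\Lambda$ have diameter at most $D-2$. Add to each of them the finite components of its complement. The resulting sets are nested or disjoint, and we keep the maximal ones. The exterior boundary of a finite $*$-connected set, that is, the set of its $*$-neighbours in the infinite component of its complement, is connected in $\Z^d$; see \cite[Lemma 2.23]{Kes} or \cite{Tim}. The exterior boundaries of our clusters consist of nice sites. Take the union of those of the maximal sets with the part of $\Lambda$ outside these sets. It is connected, because a path in $\Lambda$ can be rerouted along the boundaries. It meets every path in $\Lambda$ of diameter at least $D$, because such a path cannot stay in one maximal set.
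\end{proof}

\section{A concentration inequality}

\begin{lemma}\label{lem:conc}
Let $u\ge1$. For each edge $b$, let $Y(b)\in[0,y]$ depend only on the edges touching $\cB(b_-,u)$. Suppose that $u^dy\le1$ and $\bE\|Y\|\le C$. If $\cH$ is $1$-Lipschitz on $\ell^1$, then for every $p\ge1$ the $L^{2p}$ norm of $\cH(Y)-\bE[\cH(Y)]$ is at most $C_pu^d\sqrt y$.
\end{lemma}

\begin{proof}
Reveal the conductances one at a time. Write $\bE_{<e}$ and $\bE_{\le e}$ for the conditional expectations just before and just after revealing the edge $e$. By resampling $c_*(e)$, we see that the corresponding martingale increment of $\cH(Y)$ is bounded in absolute value by
\[
U_e=\sum_{b:\ e\text{ touches }\cB(b_-,u)}\big(\bE_{<e}[Y(b)]+\bE_{\le e}[Y(b)]\big).
\]
We have $U_e\le Cu^dy\le C$ and $\sum_e\bE[U_e]\le Cu^d$. Each $U_e$ depends only on the edges within distance $Cu$ of $e$, so these variables split into $Cu^d$ independent families. By Rosenthal's inequality, the $L^p$ norm of the sum over one family is at most $C_p$ times one plus its mean. Hence $\sum_eU_e$ has $L^p$ norm at most $C_pu^d$, and $\sum_eU_e^2$ has $L^p$ norm at most $C_pu^{2d}y$. Burkholder's inequality gives the result.
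\end{proof}

\end{document}
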